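# Extension of valuations in characteristic one: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof, about a page long, of Tolliver's extension theorem for valuations on idempotent semirings. Zorn's lemma gives a maximal submodule $P$, and one inequality shows that the sets $(P:x)$ form a chain. This chain is the value semifield. The argument also gives a necessary and sufficient condition for extension, with no hypothesis on the larger semiring.

## 1. Introduction

### The theorem

All semirings are commutative, have $0$ and $1$, and are idempotent: $x+x=x$. They are ordered by $x\le y\iff x+y=y$. Sums, products and homomorphisms respect this order. A semiring is *unitgenerated* if every element is a finite sum of units. A *valuation* is a homomorphism into a totally ordered semifield.

We recall the remaining definitions of [T]. Let $O\subseteq L$ be semirings and let $x\in L$.

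- An $O$-submodule $M\subseteq L$ is *finite* if there is $s\in M$ such that each $y\in M$ satisfies $y\le rs$ for some $r\in O$.
- $O\langle x\rangle$ is the smallest saturated (that is, downward closed) subsemiring of $L$ containing $O$ and $x$. It consists of the elements lying below $f(x)$ for some polynomial $f$ over $O$.
- $x$ is *integral* if $O\langle x\rangle$ is finite over $O$.
- $x$ is *quasiintegral* if some faithful $O\langle x\rangle$-submodule of $L$ is finite over $O$. Any submodule containing $1$ is faithful.
- $L$ is *extensible* over $O$ if every quasiintegral element is integral.

**Theorem A** (Tolliver [T, Theorem 8.12]). *Let $K\subseteq L$ be unitgenerated semirings, let $v\colon K\to E$ be a surjective valuation, and put $O=\{x\in K: v(x)\le 1\}$. Suppose that $L$ is extensible over $O$. Then there are a valuation $w\colon L\to F$ and an injective homomorphism $j\colon E\to F$ with $w|_K=jv$.*

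### Previous work

The only proof of Theorem A that I know of in the literature is the original one. It has four stages.

1. Joó and Mincheva's theorem that cancellative congruences are intersections of prime congruences [JM] gives a valuative criterion for quasiintegrality.
2. Compactness of a space of valuation orders then settles the case where $L$ is a semifield and $v$ is the identity.
3. Reduction and localization remove the assumption that $L$ is a semifield.
4. A contraction functor removes the assumption that $v$ is the identity.

Other results can replace parts of this proof. For stage 1 in the case of semifields, one can use Fritz's theorem that a semifield preorder is the intersection of its total extensions [F], or Friedenberg and Mincheva's comparison of integral and valuative closures [FM]. Stages 1 and 2 can also be replaced by the theory of totally ordered quotients of lattice-ordered groups, which goes back to Lorenzen [L]. Each of these shortcuts imports a theorem that produces totally ordered quotients, which is the main difficulty, and still needs a reduction to that theorem.

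### What is new

Section 2 proves Theorem A from the definitions and one application of Zorn's lemma. It uses no theory of prime or radical congruences, no compactness, no fractions, no contraction and no lattice-ordered groups.

The simplification comes from maximizing a *submodule*, rather than a congruence, a preorder or a subsemiring. Adjoining $x$ to a submodule produces only the linear expressions $rx+p$. Totality of the order then follows from the single inequality (3) below.

Section 3 recovers the applications in [T]. Section 4 shows that $L$ need not be unitgenerated, and replaces extensibility by a necessary and sufficient condition.

Two devices in the proof are classical. The condition $s\le xs$ comes from Prüfer's work on ideal systems [Pr]; see [CLN, §6]. Comparing elements through the sets $(P:x)$ is Manis's method for valuations on rings [M]. It is also used for distributive lattice-ordered monoids, following Merlier; see [CGMS, §5]. No result from these sources is needed.

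## 2. Proof of Theorem A

Put $\mathfrak m=\{a\in K: v(a)<1\}$. Writing an element of $K$ as a sum of units and choosing a summand of greatest value, we see that

$$\text{each nonzero } y\in K \text{ lies above a unit } u\in K^\times \text{ with } v(u)=v(y). \tag{1}$$

In particular, $v(y)=0$ only for $y=0$.

Call $x\in L$ **large** if $s\le xs$ for some $s\ge 1$ in $L$, and call such an $s$ a *witness*. The element $1$ is large, and so is anything above a large element.

### Step 1. No element of $\mathfrak m$ is large.

Suppose that $1\le s\le as$ with $a\in\mathfrak m$. Then $a\neq 0$, so (1) gives $x\in K^\times$ with $v(xa)=1$. Thus $v(x)>1$, $xa\in O$ and $xs\le (xa)s$. The finite, downward closed $O$-module

$$M=\{y\in L: y\le rs \text{ for some } r\in O\}$$

therefore satisfies $xM\subseteq M$. It contains $1$, so it is a faithful $O\langle x\rangle$-module. Hence $x$ is quasiintegral, and so integral.

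Consequently there is a polynomial $f$ over $O$ such that every power of $x$ lies below an $O$-multiple of $f(x)$. Take $n\ge\deg f$ and $r\in O$ with $x^{n+1}\le rf(x)$. Both sides lie in $K$, and applying $v$ gives $v(x)^{n+1}\le v(x)^n$. This contradicts $v(x)>1$.

### Step 2. A maximal submodule.

By Step 1 and Zorn's lemma, there is an $O$-submodule $P\subseteq L$ that is maximal among those containing $\mathfrak m$ and having no large element. Applying maximality to $Ox+P$ gives

$$x\notin P\ \Longrightarrow\ rx+p \text{ is large for some } r\in O,\ p\in P. \tag{2}$$

The set $P$ is downward closed. Indeed, if $x\le y\in P$ and $x\notin P$, then (2) gives a large element $ry+p$ of $P$.

For $x\in L$, put $(P:x)=\{z\in L: zx\in P\}$.

### Step 3. The sets $(P:x)$ form a chain.

If not, there are $x,y,a,b\in L$ with $ay,\,bx\in P$ and $ax,\,by\notin P$. By (2), there are $r,r'\in O$ and $p_1,p_2\in P$ such that $rax+p_1$ and $r'by+p_2$ are large. Put

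$$g=rax,\qquad h=r'by,\qquad p=p_1+p_2+ray+r'bx\in P.$$

Then $g+p$ and $h+p$ are large, and $gh=(ray)(r'bx)\le p^2$.

The product of a witness for $g+p$ and a witness for $h+p$ is a witness $s$ for both. Put $t=(g+p)s$. Then $t\ge s\ge1$, and

$$t=gs+ps\ \le\ g(h+p)s+ps\ \le\ p(p+g)s+ps\ =\ pt+ps\ =\ pt. \tag{3}$$

So $p\in P$ is large, a contradiction.

### Step 4. The chain is the value semifield.

Since $P$ is closed under addition and downward closed, we have

$$(P:x+y)=(P:x)\cap(P:y),\qquad (P:xy)=\{z: zy\in (P:x)\}.$$

Hence the relation $(P:x)=(P:y)$ is a congruence on $L$. Let $w\colon L\to F$ be the quotient map. The first formula shows that

$$w(x)\le w(y)\iff (P:y)\subseteq(P:x).$$

By Step 3, $F$ is totally ordered. For $r\in O$ we have $(P:1)=P\subseteq (P:r)$. For $p\in P$ we have $1\in(P:p)\setminus(P:1)$. Therefore

$$w(r)\le 1\quad(r\in O),\qquad\qquad w(p)<1\quad (p\in P). \tag{4}$$

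In particular $0\ne1$ in $F$. Since $L$ is unitgenerated, every nonzero element of $F$ is a finite sum of units, and so equals the greatest of them. Thus $F$ is a totally ordered semifield.

Finally, let $x,y\in K$ with $y\ne0$, and choose $u\le y$ as in (1). By (4),

$$v(x)\le v(y)\ \Longrightarrow\ xu^{-1}\in O\ \Longrightarrow\ w(x)\le w(u)\le w(y),$$

$$v(x)< v(y)\ \Longrightarrow\ xu^{-1}\in \mathfrak m\ \Longrightarrow\ w(x)< w(u)\le w(y).$$

As $v^{-1}(0)=\{0\}$, the rule $j(v(x))=w(x)$ gives a well-defined, strictly increasing map $j\colon E\to F$. It is a homomorphism because $v$ and $w$ are homomorphisms and $v$ is surjective. This proves Theorem A. ∎

## 3. Applications

Extensibility was used only in Step 1. In each application in [T], the conclusion of that step can be checked directly.

**Corollary 1** ([T, Corollaries 8.13 and 8.14]). *Theorem A holds with extensibility replaced by either of the following hypotheses:*

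(a) *$L$ is a semifield;*

(b) *$L$ is seminoetherian over $O$, meaning that every submodule of a finite $O$-submodule of $L$ is finite.*

*Proof.* (a) If $a\in K$ and $1\le s\le as$, cancelling $s$ gives $1\le a$. So $a\notin\mathfrak m$.

(b) In Step 1, $O\langle x\rangle$ is contained in the finite module $M$. So $x$ is integral, and the rest of that step is unchanged. ∎

**Corollary 2** (the classical extension theorem; [T, Theorem 9.7]). *A valuation $|\cdot|$ on a field $k$ extends to every field $\ell\supseteq k$.*

*Proof.* Let $\Gamma$ be the value group, $R$ the valuation ring and $\mathfrak n$ its maximal ideal. As in [T], let $K\subseteq L$ be the semirings of finitely generated $R$-submodules of $k$ and of $\ell$. They are ordered by inclusion and have identity $R$. They are unitgenerated, because $xR$ is a unit for $x\ne0$. The map $v(I)=\max_{x\in I}|x|$ is a surjective valuation $K\to\Gamma\cup\{0\}$.

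Suppose that $I\in\mathfrak m$ is large, with witness $M$. Then $I\subseteq\mathfrak n$ and $R\subseteq M\subseteq IM$. So $M$ is a nonzero finitely generated module with $M=\mathfrak nM$, contrary to Nakayama's lemma.

Steps 2–4 now give $w$ and $j$. The map $x\mapsto w(xR)$ on $\ell$ is multiplicative and vanishes only at $0$. It is ultrametric because $(x+y)R\subseteq xR+yR$. Its restriction to $k$ is $j\circ|\cdot|$. ∎

If $|\cdot|$ is given with a target group larger than its value group, that target can be retained as well. One amalgamates it with $F^\times$ over $\Gamma$, using the amalgamation property of totally ordered abelian groups [Pi].

## 4. The exact condition for extension

This section strengthens Theorem A and is not needed for its proof.

**Theorem B.** *Let $K$ be unitgenerated, let $v\colon K\to E$ be a surjective valuation, and let $i\colon K\to L$ be any homomorphism of semirings. The following are equivalent.*

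(i) *There are a valuation $w\colon L\to F$ and an injective homomorphism $j\colon E\to F$ with $wi=jv$.*

(ii) *There are no $a\in K$ and $s\in L$ with $v(a)<1$ and $1\le s\le i(a)s$.*

*In particular, Theorem A holds without the assumption that $L$ is unitgenerated.*

*Proof.* Assume (i), and suppose that $1\le s\le i(a)s$. Then $w(s)\neq0$, and cancelling it gives $1\le j(v(a))$. Since $j$ is strictly increasing, $v(a)\ge1$. This proves (ii).

Assume (ii). We first reduce to the case where every element $\ge1$ of $L$ is a unit. Let $S=\{s\in L:s\ge1\}$. In the localization $S^{-1}L$, we have $x/s\le y/t$ exactly when $qtx\le qsy$ for some $q\in S$. If $z=x/s\ge1$, then $qx\ge qs\ge1$ for some $q\in S$. We may therefore take $x\in S$, so $z$ is a unit. If moreover $z\le i(a)z$, then $q'x\le i(a)q'x$ for some $q'\in S$. Since $q'x\ge1$, condition (ii) gives $v(a)\geq 1$. Thus (ii) also holds for $S^{-1}L$, and we may replace $L$ by $S^{-1}L$.

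Witnesses can now be cancelled, so every large element is $\ge1$ and is a unit. Regard $L$ as an $O$-module through $i$, and carry out Steps 2–4 with $P\supseteq i(\mathfrak m)$. These steps do not need $i$ to be injective. They use unit generation of $L$ only to show that the nonzero elements of $F$ are units, which we now check differently.

Let $w(x)\ne0$. Then $(P:x)\neq(P:0)=L$, so $zx\notin P$ for some $z$. By (2), some element $q=i(r)zx+p$ with $r\in O$ and $p\in P$ is large. Hence $q$ is a unit and $q\ge1$. Since $F$ is totally ordered and $w(p)<1\le w(q)$, we get $w(q)=w(i(r)z)\,w(x)$. So $w(x)$ is a unit, which proves (i).

For the last assertion, Step 1 derives (ii) from extensibility without using unit generation of $L$. ∎

**Example.** Condition (ii) can fail, and it is strictly weaker than extensibility, even for inclusions of unitgenerated semirings.

Let $G=\langle\varepsilon\rangle\times\langle\tau\rangle\cong\mathbb Z/2\times\mathbb Z$. Order $G$ as two mutually incomparable chains $(\tau^n)_{n\in\mathbb Z}$ and $(\varepsilon\tau^n)_{n\in\mathbb Z}$, each increasing in $n$. Form $L=G\cup\{0,\infty\}$ by adjoining a least and a greatest element. Let addition be the join, and put $0\cdot x=0$ for all $x$ and $\infty\cdot x=\infty$ for $x\ne0$. Multiplication by any element preserves joins, so $L$ is a semiring. It is unitgenerated because $\infty=1+\varepsilon$.

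- Take $K=\{0\}\cup\langle\tau\rangle$ and $v=\mathrm{id}$. Then $\tau^{-1}\in\mathfrak m$ is large, with witness $\infty$. So $v$ does not extend.
- Take $K=O=\{0,1\}$ and $v=\mathrm{id}$. Then $\mathfrak m=\{0\}$, so (ii) holds. However, $L$ is not extensible. The element $\tau$ is quasiintegral (take $M=L$), but $O\langle\tau\rangle=\{0\}\cup\langle\tau\rangle$ has no greatest element and so is not finite over $O$.
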